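# A global maximum principle for constrained mean field equations with monotone coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal control of the mean field equation
$$dX_t=b(t,X_t,\mathcal L(X_t),\alpha_t)\,dt+\sigma(t,X_t,\mathcal L(X_t),\alpha_t)\,dW_t$$
under monotonicity assumptions that cover FitzHugh–Nagumo networks. Hocquet and Vogler obtained a maximum principle for such equations when the problem is convex in the control and $\sigma$ is Lipschitz. We prove a principle of Peng's type for an arbitrary control set. The drift, the interaction and the controlled, possibly degenerate, diffusion may all grow superlinearly. The law may be subject to equality, inequality and running constraints. The derivatives $\partial_\mu\partial_\mu$ and $\partial_x\partial_\mu$ of the coefficients need not exist, which improves the known principle even for unconstrained problems with Lipschitz coefficients.

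## 1. Introduction

### Motivations

A typical neuron in a large FitzHugh–Nagumo network [1, 11] is described by a voltage $v$, a recovery variable $w$ and a fraction $y$ of open synaptic channels. Suppose that a stimulus $\alpha_t\in\{0,1\}$ switches on an additional, noisy conductance. The dynamics then reads
$$
\begin{aligned}
dv_t&=\Big(v_t-\tfrac{v_t^3}{3}-w_t-\bar J(v_t-V_{rev})\mathbb Ey_t-\alpha_t(v_t-V_{op})\Big)dt\\
&\quad+\sigma_{ext}\,dW^1_t-\sigma^J(v_t-V_{rev})\mathbb Ey_t\,dW_t^2+\sigma_{op}\alpha_t(v_t-V_{op})\,dW^4_t,\\
dw_t&=c_0(v_t+a_0-b_0w_t)\,dt,\\
dy_t&=\big(a_rS(v_t)(1-y_t)-a_dy_t\big)dt+\chi(y_t)\sqrt{a_rS(v_t)(1-y_t)+a_dy_t}\;dW^3_t.
\end{aligned}\tag{1.1}
$$
Here $a_r,a_d>0$, $S$ is a positive logistic function and $\chi\in C_c^\infty(0,1)$. One wishes to steer the mean voltage while limiting the total stimulation and keeping the population in a safe range. This problem combines a non-Lipschitz drift, a non-convex control set, a controlled diffusion and constraints on the law.

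### Mean-field control and the maximum principle

For Lipschitz coefficients and convex control sets, the theory is presented by Carmona and Delarue [4]. Hocquet and Vogler [11, Thm. 2.2] extended the maximum principle to monotone drifts, for deterministic controls, a Lipschitz diffusion and a Hamiltonian that is convex in the control. The later results of He, Li and Li [10] on monotone coefficients, and of Spille and Stannat [15] on reaction–diffusion equations, also use convex control sets.

For general control sets, Peng [14] introduced a second adjoint process. Orrieri [13] allowed a dissipative drift, with a Lipschitz diffusion and no dependence on the law. The version for general law dependence is due to Buckdahn, Li and Ma [3]. Spille and Stannat recently gave a new proof of it [16] and treated common noise [17]. Both [3] and [16] require all derivatives of order one and two in the state and the law to be bounded and Lipschitz.

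State constraints were studied by Frankowska, Zhang and Zhang [7] without interaction, and by Daudin [6] for a nondegenerate, uncontrolled diffusion. Bo, Wang and Yu [2] treat constrained mean field problems with convex control sets and Lipschitz coefficients.

None of these results applies to (1.1). Our main result, Theorem 2.1, has the following features.

- **(Controls)** The control set is arbitrary, and the coefficients need only be measurable in the control. Controls may be deterministic, adapted or partially informed.
- **(Growth)** The coefficients $b$ and $\sigma$ may be superlinear in the state and in the interaction.
- **(Regularity)** Only the derivatives that appear in the adjoint equations have to exist. This is the "partial $C^2$" regularity of the Itô formula in [5]. If the diffusion is uncontrolled, or in the setting of [11], first derivatives suffice.
- **(Constraints)** Finitely many equality and inequality constraints are allowed, together with a constraint on the law at every time.

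The theorem contains the principle of [16]. It also contains that of [11], with a correction when the control budget of that paper is exhausted. We do not address existence of minimizers, common noise, or the almost sure constraints of [2].

The proof uses the classical chattering, or diffuse, perturbations (see Li and Yong [12]). The control is changed on a set of measure $\varepsilon T$ which is finely spread over $[0,T]$. The state then moves by $O(\sqrt\varepsilon)$ in norm, but only by $O(\varepsilon)$ when tested against a compact subset of $L^2$. That the terms quadratic in the law are negligible was observed in [3], by a different estimate. Compactness lets us discard them without differentiating twice.

### Organization of the paper

Section 2 states the assumptions and results. Section 3 treats the state equation, and Section 4 proves the maximum principle. Examples are given in Section 5.

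## 2. Preliminaries

### 2.1 Notation and settings

Fix $T>0$, exponents $q\ge1$ and $r>4q$, and a nonempty closed convex set $\mathcal C\subset\mathbb R^d$. Let $W$ be an $m$-dimensional Wiener process on $(\Omega,\mathcal F_T,\mathbb P)$. The filtration $(\mathcal F_t)$ is the augmented one generated by $W$ and an independent $\sigma$-field $\mathcal F_0$, so martingale representation holds.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The space $\mathcal H^p$ consists of the progressive processes in $L^p(dt\otimes d\mathbb P)$. The space $\mathcal S^p$ consists of the adapted càdlàg processes with $\|\sup_t|Y_t|\|_p<\infty$. A tilde marks the copy of an object on a second copy $\tilde\Omega$ of $\Omega$, and $\tilde{\mathbb E}$ integrates over $\tilde\Omega$ only.

For matrices, $\langle M,M'\rangle=\operatorname{tr}(M^\dagger M')$, and $x\otimes y=xy^\dagger$. The columns of $\sigma$ are $\sigma^k$, and $\sigma_xz$ is the matrix with columns $\sigma^k_xz$.

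Let $\mathcal P^K$ be the set of probability measures on $\mathcal C$ with $\int|x|^rd\mu\le K^r$, and let $\mathcal P=\bigcup_K\mathcal P^K$. We use the Wasserstein distance $W_2$, for which each $\mathcal P^K$ is compact.

### 2.2 Controlled dynamics and cost functional

Let $A$ be a separable metric space with a Borel function $|\cdot|\colon A\to[0,\infty)$. Let $\mathcal G$ be a sub-$\sigma$-field of the progressive $\sigma$-field that contains the deterministic Borel sets. The admissible controls are
$$\mathbb A=\Big\{\alpha\colon[0,T]\times\Omega\to A\ \Big|\ \alpha\text{ is $\mathcal G$-measurable and }\mathbb E\int_0^T|\alpha_t|^rdt<\infty\Big\}.$$
The smallest $\mathcal G$ gives deterministic controls, and the largest gives progressive ones. The state equation is
$$dX_t=b(t,X_t,\mu_t,\alpha_t)\,dt+\sigma(t,X_t,\mu_t,\alpha_t)\,dW_t,\qquad\mu_t=\mathcal L(X_t),\tag{2.1}$$
with a given $X_0\in L^r(\mathcal F_0;\mathcal C)$. For integers $0\le l\le l'$ and $0\le j\le l'$, set
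$$J_j(\alpha)=\mathbb E\Big(\int_0^Tf_j(t,X_t,\mu_t,\alpha_t)\,dt+g_j(X_T,\mu_T)\Big),\qquad G(\alpha)_t=\mathbb E\,h(t,X_t,\mu_t).$$
All coefficients are Borel functions, defined for $x\in\mathbb R^d$ and $\mu\in\mathcal P$. The problem is
$$\min_{\alpha\in\mathbb A}J_0(\alpha)\quad\text{subject to}\quad
\begin{cases}J_j(\alpha)\le0,&1\le j\le l,\\ J_j(\alpha)=0,&l<j\le l',\\ G(\alpha)_t\le0,&0\le t\le T.\end{cases}\tag{CP}$$
The unconstrained problem corresponds to $l'=0$ and $h\equiv-1$.

### 2.3 Level set constraint

The set $\mathcal C$ is kept invariant by the condition introduced in [11]. It is void if $\mathcal C=\mathbb R^d$.

**Assumption 2.1** (constrained dynamics). We have $\mathcal C=\{\pi\le0\}$ for a convex $\pi\in C^2(\mathbb R^d)$. For $x\notin\mathcal C$ and all $(t,\mu,a)$,
$$\pi_x\cdot b\le0,\qquad\pi_x\sigma=0,\qquad\pi_{xx}\cdot\sigma\sigma^\dagger=0.$$

### 2.4 Regularity assumptions and main results

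Put $\rho=\rho(x,a)=1+|x|+|a|$, where $|a|$ is omitted for $g_j$ and $h$. Each bound involving $\Lambda$ below is required for every $K$, with a constant $\Lambda=\Lambda(K)$, uniformly in $t\in[0,T]$, $\mu\in\mathcal P^K$ and $a,a'\in A$.

**Assumption 2.2** (growth and monotonicity).

**(L1)** Each $\varphi\in\{b,\sigma\}$ is $C^1$ in $x$, with $|\varphi|\le\Lambda\rho^{q+1}$ and $|\varphi_x|\le\Lambda\rho^q$ on $\mathbb R^d$. For $x\in\mathcal C$,
$$|\varphi(t,x,\mu,a)-\varphi(t,x,\mu,a')|\le\Lambda(\rho+|a'|)^q.$$

**(L2)** For $x\in\mathcal C$ and $z\in\mathbb R^d$, we have $2\langle z,b_xz\rangle+r|\sigma_xz|^2\le\Lambda|z|^2$.

**(L3)** The function $\ell=2\langle x,b\rangle+r|\sigma|^2$ satisfies $\ell\le\Lambda\rho^2$ for $x\in\mathcal C$. Moreover, there is a constant $L$ such that
$$\mathbb E\big(|\xi|^{r-2}\ell(t,\xi,\mathcal L(\xi),\mathsf a)\big)\le L\,\mathbb E\rho(\xi,\mathsf a)^r$$
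for all $t$ and all $\mathcal C\times A$-valued random variables $(\xi,\mathsf a)$ for which the right side is finite.

The second part of (L3) follows from the first whenever the first holds with $\Lambda$ independent of $K$.

**Assumption 2.3** (first derivatives). Each $\varphi\in\{b,\sigma,f_j,g_j,h\}$ is $C^1$ in $x$, and there is a Borel function $\varphi_\mu(t,x,\mu,a)(y)$ with the following properties.

**(A1)** If $\xi,\xi'$ are random variables, on any probability space, with laws in $\mathcal P$, and if $\xi^s=\xi+s(\xi'-\xi)$, then for fixed $(t,x,a)$ with $x\in\mathcal C$,
$$\varphi(\mathcal L(\xi'))-\varphi(\mathcal L(\xi))=\int_0^1\mathbb E\big(\varphi_\mu(\mathcal L(\xi^s))(\xi^s)\cdot(\xi'-\xi)\big)ds.$$

**(A2)** For $x\in\mathcal C$, we have $|\varphi|\le\Lambda\rho^r$ and $|\varphi_x|+\|\varphi_\mu\|_{L^2(\mu)}\le\Lambda\rho^q$.

**(A3)** For fixed $(t,a)$, the quantities $\varphi$, $\varphi_x$ and $\varphi_\mu(\xi)\in L^2$, evaluated at $(t,x,\mathcal L(\xi),a)$, are continuous in $(x,\xi)\in\mathcal C\times L^2$ on each set $\{\mathcal L(\xi)\in\mathcal P^K\}$. For $h$, the continuity is joint with $t$.

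Property (A1) holds for the Lions derivative of any continuously L-differentiable function.

**Assumption 2.4** (partial second derivatives). We have $r>6q$. Each $\varphi\in\{b,\sigma,f_j,g_j,h\}$ is $C^2$ in $x$, and $\varphi_\mu$ is $C^1$ in $y$, with derivative $\varphi_{y\mu}$. For fixed $(t,a)$, the functions $\varphi_{xx},\varphi_\mu,\varphi_{y\mu}$ are continuous in $(x,\mu,y)\in\mathcal C\times\mathcal P^K\times\mathcal C$, jointly with $t$ in the case of $h$. On that set,
$$|\varphi_{xx}|\le\Lambda\rho^q,\qquad|\varphi_\mu|+|\varphi_{y\mu}|\le\Lambda(\rho+|y|)^q.$$

**Example 2.1** (FitzHugh–Nagumo). For (1.1), take $\pi=y(y-1)$, $q=2$ and $r>12$. Outside $\mathcal C$ the noise of $y$ vanishes and its drift points towards $[0,1]$, which gives Assumption 2.1. On $\mathcal C$, the only unbounded term in $b_x$ and $\sigma_x$ is the diagonal term $-v^2$ of $b_x$. This gives (L2) and (L3). The square root is smooth with bounded derivatives on the support of $\chi$, and the law enters only through $\mathbb Ey\in[0,1]$. The remaining conditions on $b$ and $\sigma$ follow.

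**Example 2.2** (superlinear noise and interaction). Let $\mathcal C=\mathbb R$, $q=2$, $r>12$, let $A\subset\{a\in\mathbb R:2ra^2\le3\}$, and set
$$b=x-x^3-\int(x-y)^3\mu(dy),\qquad\sigma=ax^2.$$
Then $2b_x+r\sigma_x^2\le2$. The first part of (L3) follows from $-x(x-y)^3\le Cy^4$. The second follows from $\mathbb E\tilde{\mathbb E}\big(|\xi|^{r-2}\xi(\xi-\tilde\xi)^3\big)\ge0$, which is seen by symmetrization. The other conditions follow from $b_\mu(y)=3(x-y)^2$.

**Example 2.3** (a cost without second Lions derivative). For bounded Borel $\bar v$, the one-sided tracking cost $\big((\int x_1\,d\mu-\bar v_t)^+\big)^2$ satisfies Assumptions 2.3 and 2.4 when $r>6q$. It is not twice L-differentiable.

We next introduce the adjoint equations. Fix $\alpha\in\mathbb A$, with state $X$ and laws $\mu_t$. For a real function $\psi(t,x,\mu)$, possibly random, write
$$
\begin{aligned}
\nabla\psi_t&=\psi_x(t,X_t,\mu_t)+\tilde{\mathbb E}\big(\tilde\psi_\mu(t,\tilde X_t,\mu_t)(X_t)\big),\\
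\nabla^2\psi_t&=\psi_{xx}(t,X_t,\mu_t)+\tilde{\mathbb E}\big(\tilde\psi_{y\mu}(t,\tilde X_t,\mu_t)(X_t)\big).
\end{aligned}
$$
Given $\lambda\in\mathbb R^{l'+1}$ and a finite measure $\eta\ge0$ on $[0,T]$, let $f=\sum_j\lambda_jf_j$, $g=\sum_j\lambda_jg_j$ and
$$H(t,x,\mu,P,Q,a)=\langle b(t,x,\mu,a),P\rangle+\langle\sigma(t,x,\mu,a),Q\rangle+f(t,x,\mu,a).$$
In $\nabla H$, $\nabla^2H$ and $\nabla f$, the remaining arguments are frozen at $(P_t,Q_t,\alpha_t)$. The derivatives $b_x,\sigma_x$ are evaluated at $(t,X_t,\mu_t,\alpha_t)$. The adjoint equations are
$$P_t=\nabla g_T+\int_t^T\nabla H_s\,ds+\int_{(t,T]}\nabla h_s\,\eta(ds)-\int_t^TQ_s\,dW_s\tag{2.2}$$
and
$$
\begin{aligned}
R_t=\nabla^2g_T&+\int_t^T\Big\{b_x^\dagger R_s+R_sb_x+\sum_k\big(\sigma_x^{k\dagger}R_s\sigma_x^k+\sigma_x^{k\dagger}\Upsilon_s^k+\Upsilon_s^k\sigma_x^k\big)+\nabla^2H_s\Big\}ds\\
&+\int_{(t,T]}\nabla^2h_s\,\eta(ds)-\sum_k\int_t^T\Upsilon^k_s\,dW^k_s.
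\end{aligned}\tag{2.3}
$$
Their unique solvability is proved in Lemma 4.4.

**Theorem 2.1.** *Let Assumptions 2.1–2.3 hold, and let $\alpha$ be optimal for* (CP). *Suppose that one of the following holds.*

- **(a)** *Assumption 2.4 is satisfied.*
- **(b)** *$\sigma$ does not depend on $a$.*
- **(c)** *$A$ is a convex subset of a Euclidean space with norm $|\cdot|$. The functions $b$, $\sigma$ and $f_j$ for $j>l$ are affine in $a$, and $f_j$ is convex in $a$ for $j\le l$.*

*Then there is a pair $(\lambda,\eta)\ne0$ with $\lambda_0,\dots,\lambda_l\ge0$, $\eta\ge0$ and*
$$\lambda_jJ_j(\alpha)=0\quad(1\le j\le l),\qquad\eta\big(\{t:G(\alpha)_t<0\}\big)=0,\tag{2.4}$$
*for which the following is true. Let $(P,Q)$ solve* (2.2). *Let $R$ be given by* (2.3) *in case* (a), *and let $R=0$ in cases* (b) *and* (c). *With $\sigma_t(a)=\sigma(t,X_t,\mu_t,a)$, set*
$$\mathsf H_t(a)=H(t,X_t,\mu_t,P_t,Q_t,a)+\tfrac12\big\langle\sigma_t(a)-\sigma_t(\alpha_t),\,R_t(\sigma_t(a)-\sigma_t(\alpha_t))\big\rangle.$$
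*Then*
$$\mathbb E\int_0^T\big(\mathsf H_t(\beta_t)-\mathsf H_t(\alpha_t)\big)dt\ge0\qquad\text{for all }\beta\in\mathbb A.\tag{2.5}$$
*In particular, for every $a\in A$:*

- *if the controls are deterministic, $\mathbb E\,\mathsf H_t(\alpha_t)\le\mathbb E\,\mathsf H_t(a)$ for almost every $t$;*
- *if $\mathcal G$ is the progressive $\sigma$-field, $\mathsf H_t(\alpha_t)\le\mathsf H_t(a)$ holds $dt\otimes d\mathbb P$-almost everywhere.*

*If $b,\sigma,f_j$ and $|\cdot|$ are continuous in $a$, the null sets can be chosen independently of $a$.*

Without constraints, $\eta=0$ and one can take $\lambda_0=1$. The setting of [16] is a special case of (a): take $q=1$, $r=7$, and let $|a|$ be the Euclidean norm raised to the power $2/7$.

**Corollary 2.1.** *In Theorem 2.1, let the controls be deterministic. Suppose that the only constraint is $\int_0^T|\alpha_t|^rdt\le K_*$, where $K_*>T\inf_A|a|^r$. Form $\mathsf H$ with $f=f_0$, $g=g_0$ and $\eta=0$. Then there is $\lambda_1\ge0$, equal to zero if $\int_0^T|\alpha_t|^rdt<K_*$, such that for each $a\in A$ and almost every $t$,*
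$$\mathbb E\,\mathsf H_t(\alpha_t)+\lambda_1|\alpha_t|^r\le\mathbb E\,\mathsf H_t(a)+\lambda_1|a|^r.$$

**Remark 2.1.** The corollary concerns the problem of [11]. Let $q_0$ be the growth exponent of that paper, and read its continuity assumptions jointly in $(x,\mu)$. Its hypotheses then imply Assumptions 2.1–2.3 with $q=\max(q_0-1,1)$, since $r\ge\max(6,4q_0)>4q$.

They also imply case (c). Indeed, $f_0$ is assumed convex in $a$ there. Testing the assumed weak continuity on controls that oscillate rapidly between two values on a short interval shows that $b$ and $\sigma$ are affine in $a$.

So [11, Thm. 2.2] is recovered when the budget is not exhausted. When it is exhausted, the multiplier $\lambda_1$, which is absent from the July 2020 version of [11], cannot be omitted (Section 5.2).

## 3. Well-posedness of the state equation

From now on Assumptions 2.1–2.3 are in force. Constants $C$ may change from line to line.

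**Lemma 3.1.** *Let $2\le p\le r$. Let $dY=u\,dt+v\,dW$ on $[s,T]$, and suppose that for some progressive $\gamma,\zeta\ge0$,*
$$2\langle Y,u\rangle+(r-\tfrac12)|v|^2\le\Lambda|Y|^2+\gamma|Y|+\zeta^2.$$
*Then, for $t\in[s,T]$ and with $C=C(p,\Lambda,T)$,*
$$\Big\|\sup_{[s,t]}|Y|\Big\|_p\le C\Big(\|Y_s\|_p+\Big\|\int_s^t\gamma\Big\|_p+\Big\|\int_s^t\zeta^2\Big\|_{p/2}^{1/2}\Big).$$

*Proof.* Multiplying $Y$ by $e^{-\Lambda t/2}$, we may take $\Lambda=0$. We may assume that the right side is finite and, after stopping, that $Y^*=\sup_{[s,t]}|Y|\in L^p$ and that $\int|v|^2$ is bounded. Since $p-1\le r-1$, Itô's formula gives
$$d|Y|^p+\tfrac p4|Y|^{p-2}|v|^2dt\le\tfrac p2|Y|^{p-2}(\gamma|Y|+\zeta^2)dt+p|Y|^{p-2}\langle Y,v\,dW\rangle.$$
Let $D=|Y_s|^p+(Y^*)^{p-1}\int_s^t\gamma+(Y^*)^{p-2}\int_s^t\zeta^2$. Taking expectations gives $\mathbb E\int_s^t|Y|^{p-2}|v|^2\le C\,\mathbb ED$. By the Burkholder–Davis–Gundy (BDG) inequality, the supremum of the martingale term therefore has expectation at most $\frac12\mathbb E(Y^*)^p+C\,\mathbb ED$. Hence $\mathbb E(Y^*)^p\le C\,\mathbb ED$, and Young's inequality concludes. ∎

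We will apply the lemma to differences of solutions. For $x,x'\in\mathcal C$ and $\mu,\mu'\in\mathcal P^K$, put
$$\hat\varphi=\varphi(t,x',\mu',a')-\varphi(t,x,\mu,a),\qquad\check\varphi=\varphi(t,x,\mu',a')-\varphi(t,x,\mu,a).$$
Integrate (L2) along the segment $[x,x']$, and use Jensen's inequality and $(r-\frac12)|v+v'|^2\le r|v|^2+C|v'|^2$. Together with (A1) and (A2), this gives
$$
\begin{aligned}
2\langle x'-x,\hat b\rangle+(r-\tfrac12)|\hat\sigma|^2&\le\Lambda|x'-x|^2+2|x'-x||\check b|+C|\check\sigma|^2,\\
|\check\varphi|&\le|\varphi(t,x,\mu,a')-\varphi(t,x,\mu,a)|+\Lambda\rho(x,a')^qW_2(\mu,\mu').
\end{aligned}\tag{3.1}
$$

**Theorem 3.1.** *For each $\alpha\in\mathbb A$, equation* (2.1) *has a unique $\mathcal C$-valued solution $X^\alpha\in\mathcal S^r$. Its norm stays bounded when $\mathbb E\int_0^T|\alpha_t|^rdt$ does.*

*Proof. Step 1: the frozen equation.* Start from $X_s\in L^r(\mathcal F_s;\mathcal C)$ and replace $\mu_t$ in (2.1) by a continuous flow $\nu_t\in\mathcal P^K$. By (L1), on each ball the coefficients are bounded and Lipschitz in $x$, with constants that are almost surely square integrable in time. So there is a unique solution $X^\nu$ up to explosion.

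By Itô's formula and Assumption 2.1, $(\pi(X^\nu)^+)^3$ is nonincreasing. Hence $X^\nu$ stays in $\mathcal C$. By (L3) and Lemma 3.1 it does not explode, and it is bounded in $\mathcal S^r$ in terms of $K$, $\|X_s\|_r$ and $\mathbb E\int|\alpha|^r$. Itô's formula and localization also give
$$\mathbb E|X^\nu_t|^r\le\mathbb E|X_s|^r+\frac r2\int_s^t\mathbb E\big(|X^\nu_\tau|^{r-2}\ell(\tau,X^\nu_\tau,\nu_\tau,\alpha_\tau)\big)d\tau,\tag{3.2}$$
because the positive part of the integrand is integrable.

*Step 2: the fixed point.* Consider a solution of (2.1) on an interval $[0,s]$. By (3.2), the second part of (L3) and Gronwall's lemma, $\|X_t\|_r\le K_0$ on $[0,s]$. Here $K_0$ depends only on $L,r,T,\|X_0\|_r$ and $\mathbb E\int_0^T|\alpha|^r$.

Take $K=K_0+1$. By (3.2) and the first part of (L3), there is $\delta>0$, independent of $s$, such that $\nu\mapsto\mathcal L(X^\nu)$ maps $C([s,(s+\delta)\wedge T];\mathcal P^K)$ into itself. By (3.1) and Lemma 3.1,
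$$\mathbb E\sup_{[s,t]}|X^\nu-X^{\nu'}|^2\le C\int_s^t(1+\mathbb E|\alpha_\tau|^r)\,W_2(\nu_\tau,\nu'_\tau)^2d\tau.$$
The weight is integrable, so an iterate of the map is a contraction. Finitely many such steps give a solution on $[0,T]$. The last estimate gives uniqueness, and Step 1 gives the bound. ∎

For $\alpha,\beta\in\mathbb A$, write
$$\delta^\beta\varphi_t=\varphi(t,X^\alpha_t,\mu^\alpha_t,\beta_t)-\varphi(t,X_t^\alpha,\mu_t^\alpha,\alpha_t).$$

**Lemma 3.2.** *For $2\le p\le r/q$,*
$$\|X^\beta-X^\alpha\|_{\mathcal S^p}\le C\Big(\Big\|\int_0^T|\delta^\beta b|\,dt\Big\|_p+\Big\|\int_0^T|\delta^\beta\sigma|^2dt\Big\|_{p/2}^{1/2}\Big),$$
*where $C$ stays bounded when $\mathbb E\int_0^T(|\alpha|^r+|\beta|^r)dt$ does.*

*Proof.* Let $\Delta=X^\beta-X^\alpha$ and let $D$ be the bracket. By (3.1) and Lemma 3.1 with exponent $2$,
$$\mathbb E\sup_{[0,t]}|\Delta|^2\le CD^2+C\int_0^t\mathbb E\big(\rho(X_s^\alpha,\beta_s)^{2q}\big)\|\Delta_s\|_2^2\,ds.$$
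Gronwall's lemma gives $\|\Delta\|_{\mathcal S^2}\le CD$. With exponent $p$, Lemma 3.1 then gives $\|\Delta\|_{\mathcal S^p}\le CD+C\|\rho(X^\alpha,\beta)^q\|_{\mathcal H^p}\|\Delta\|_{\mathcal S^2}\le CD$. ∎

## 4. The maximum principle: proof of Theorem 2.1

Fix an optimal control $\alpha$, with state $X$ and laws $\mu_t$. Omitted arguments are $(t,X_t,\mu_t,\alpha_t)$. In cases (b) and (c), every term containing a second derivative is to be read as zero. We regard each $g_j$ as a function of the same type as $h$, constant in $t$.

### 4.1 The linearized equations

For a vector process $Z$ and a matrix process $M$, put
$$
\begin{aligned}
\mathsf D\varphi[Z]_t&=\varphi_x\cdot Z_t+\tilde{\mathbb E}\big(\varphi_\mu(\tilde X_t)\cdot\tilde Z_t\big),\\
\mathsf D^2\varphi[M]_t&=\varphi_{xx}\cdot M_t+\tilde{\mathbb E}\big(\varphi_{y\mu}(\tilde X_t)\cdot\tilde M_t\big).
\end{aligned}
$$
For real $\varphi$, Fubini's theorem gives
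$$\mathbb E\,\mathsf D\varphi[Z]_t=\mathbb E\langle\nabla\varphi_t,Z_t\rangle,\qquad\mathbb E\,\mathsf D^2\varphi[M]_t=\mathbb E\langle\nabla^2\varphi_t,M_t\rangle.\tag{4.1}$$
By (A2), $\nabla f_j\in\mathcal H^2$. For $\varphi\in\{g_j,h\}$, the map $t\mapsto\nabla\varphi_t$ is continuous in $L^2$ by (A3) and dominated convergence. In case (a), $t\mapsto\nabla^2\varphi_t$ is likewise continuous in $L^2$ for these $\varphi$. In that case, since $r>6q$, the operator $\mathsf D^2\varphi$ is bounded from $\mathcal H^3$ to $\mathcal H^2$ for every coefficient $\varphi$.

Let $\Phi$ be the invertible matrix solution of
$$d\Phi=b_x\Phi\,dt+\sum_k\sigma_x^k\Phi\,dW^k,\qquad\Phi_0=I,$$
and set $\Phi_{t,s}=\Phi_t\Phi_s^{-1}$. By (L2) and Lemma 3.1, for $\mathcal F_s$-measurable $\xi$ and $2\le p\le r$,
$$\Big\|\sup_{t\ge s}|\Phi_{t,s}\xi|\Big\|_p\le C\|\xi\|_p,\qquad\text{and hence}\qquad\mathbb E\Big(\sup_{t\ge s}|\Phi_{t,s}|^r\,\Big|\,\mathcal F_s\Big)\le C.\tag{4.2}$$

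**Lemma 4.1.** *For $u,v\in\mathcal H^2$, the equation*
$$dZ=(\mathsf Db[Z]+u)\,dt+(\mathsf D\sigma[Z]+v)\,dW,\qquad Z_0=0,$$
*has a unique solution $Z=\Psi(u,v)\in\mathcal S^2$, and $\Psi$ is a bounded linear operator. If $(u_n,v_n)\rightharpoonup0$ weakly in $\mathcal H^2$ and $\mathcal K\subset L^2(\Omega;\mathbb R^d)$ is relatively compact, then*
$$\sup_{t\le T}\,\sup_{\xi\in\mathcal K}\big|\mathbb E\langle\xi,\Psi(u_n,v_n)_t\rangle\big|\to0.\tag{4.3}$$

*Proof.* Replace $Z$ under $\tilde{\mathbb E}$ by a given $Z'\in\mathcal S^2$. The resulting linear equation has a unique solution. By (L2) and Lemma 3.1, it satisfies
$$\mathbb E\sup_{[0,t]}|Z|^2\le C\|(u,v)\|_{\mathcal H^2}^2+C\int_0^t\mathbb E\big(\rho(X_s,\alpha_s)^{2q}\big)\|Z'_s\|_2^2\,ds.$$
Picard iteration and Gronwall's lemma give the first assertion.

The processes $Z^n=\Psi(u_n,v_n)$ are bounded in $\mathcal S^2$, so it suffices to prove (4.3) for a single bounded $\xi$. For fixed $t$, the convergence holds because $\Psi$ is bounded and linear. It remains to show equicontinuity in $t$.

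Write $dZ^n=u_n'\,dt+v_n'\,dW$. Since $\rho(X,\alpha)^q\in\mathcal H^4$, Hölder's inequality shows that $\big(\int_0^T(|u_n'|^2+|v_n'|^2)dt\big)^{1/2}$ is bounded in $L^{4/3}$. Let $\xi_t=\mathbb E(\xi|\mathcal F_t)$. Then
$$\mathbb E\Big\langle\xi,\int_s^tv_n'\,dW\Big\rangle=\mathbb E\Big\langle\xi_t-\xi_s,\int_s^tv_n'\,dW\Big\rangle,$$
so the BDG inequality gives
$$|\mathbb E\langle\xi,Z_t^n-Z^n_s\rangle|\le C\big(\|\xi\|_\infty|t-s|^{1/2}+\|\xi_t-\xi_s\|_4\big).$$
The martingale $(\xi_t)$ is bounded and continuous, and equicontinuity follows. ∎

To each $\beta\in\mathbb A$ we attach two variation processes. In case (a), let
$$M^\beta_t=\int_0^t(\Phi_{t,s}\delta^\beta\sigma_s)(\Phi_{t,s}\delta^\beta\sigma_s)^\dagger ds.$$
By (L1), $\delta^\beta\sigma\in\mathcal H^6$, so (4.2) and Minkowski's inequality give $M^\beta\in\mathcal S^3$. In cases (b) and (c), let $M^\beta=0$. In all cases, set
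$$Z^\beta=\Psi\big(\delta^\beta b+\tfrac12\mathsf D^2b[M^\beta],\ \delta^\beta\sigma+\tfrac12\mathsf D^2\sigma[M^\beta]\big).$$
With the shorthand $\dot\varphi^\beta=\mathsf D\varphi[Z^\beta]+\frac12\mathsf D^2\varphi[M^\beta]$, define
$$dJ_j(\beta)=\mathbb E\Big(\int_0^T(\delta^\beta f_j+\dot f_j^\beta)_t\,dt+(\dot g^\beta_j)_T\Big),\qquad dG(\beta)_t=\mathbb E\,\dot h^\beta_t.$$
Both $G(\alpha)$ and $dG(\beta)$ are continuous in $t$.

### 4.2 Expansion of the cost and the constraints

We first rewrite (A1) so that the measure and the point $y$ move separately.

**Lemma 4.2.** *Let Assumption 2.4 hold. Let $\xi,\xi'$ have laws $\nu,\nu'\in\mathcal P^K$, and put $\nu^\tau=(1-\tau)\nu+\tau\nu'$. Then, with the notation of* (A1),
$$\varphi(\nu')-\varphi(\nu)=\int_0^1\!\!\int_0^1\mathbb E\big(\varphi_\mu(\nu^\tau)(\xi^s)\cdot(\xi'-\xi)\big)ds\,d\tau.$$

*Proof.* Let $\mathsf u$ be uniform on $[0,1]$ and independent of $(\xi,\xi')$. The variable $\xi_\tau=\xi+\mathbf 1_{\mathsf u\le\tau}(\xi'-\xi)$ has law $\nu^\tau$. For $\tau<\tau'$, apply (A1) to the pair $(\xi_\tau,\xi_{\tau'})$. Only the event $\{\tau<\mathsf u\le\tau'\}$ contributes, so
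$$\frac{\varphi(\nu^{\tau'})-\varphi(\nu^\tau)}{\tau'-\tau}=\int_0^1\mathbb E\Big(\varphi_\mu\big(\mathcal L(\xi_\tau+s(\xi_{\tau'}-\xi_\tau))\big)(\xi^s)\cdot(\xi'-\xi)\Big)ds.$$
By dominated convergence, $\tau\mapsto\varphi(\nu^\tau)$ is $C^1$, with the derivative given by the inner integral in the statement. ∎

The next lemma is the main step of the proof.

**Lemma 4.3.** *Let $\beta^1,\dots,\beta^N\in\mathbb A$ and $\Theta=\{\theta\in[0,1]^N:\sum_i\theta_i=1\}$. There are controls $\alpha^{\varepsilon,\theta}\in\mathbb A$, for $\varepsilon\in(0,1)$ and $\theta\in\Theta$, such that as $\varepsilon\to0$, uniformly in $\theta$ and $t$,*
$$
\begin{aligned}
J_j(\alpha^{\varepsilon,\theta})&\le J_j(\alpha)+\varepsilon\sum_i\theta_i\,dJ_j(\beta^i)+o(\varepsilon),\\
G(\alpha^{\varepsilon,\theta})_t&=G(\alpha)_t+\varepsilon\sum_i\theta_i\,dG(\beta^i)_t+o(\varepsilon).
\end{aligned}
$$
*For $j>l$, the first relation is an equality and $J_j(\alpha^{\varepsilon,\theta})$ is continuous in $\theta$.*

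*Proof.* Write $\delta_i=\delta^{\beta^i}$ and
$$\rho_t=1+|X_t|+|\alpha_t|+\sum_i|\beta^i_t|,\qquad\kappa_t=\rho_t^q.$$
Let $p=6$ in case (a) and $p=4$ otherwise. Then $\kappa\in\mathcal H^{r/q}$ with $r/q>p$, and $|\delta_ib|+|\delta_i\sigma|\le C\kappa$.

*Step 1: the perturbed controls.* In cases (a) and (b), divide $[0,T]$ into $n$ equal cells. Starting at the left end of each cell, place consecutive disjoint intervals of relative lengths $\varepsilon\theta_1,\dots,\varepsilon\theta_N$. Let $w_i$ be the indicator of the union of the $i$-th intervals. Set $\alpha^{\varepsilon,\theta}=\beta^i$ where $w_i=1$, and $\alpha^{\varepsilon,\theta}=\alpha$ elsewhere. The integer $n$ will depend on $\varepsilon$ only.

In case (c), set $w_i\equiv\varepsilon\theta_i$ and $\alpha^{\varepsilon,\theta}=\alpha+\sum_iw_i(\beta^i-\alpha)$.

In all cases $w=\sum_iw_i$ takes values in $[0,1]$ and has integral $\varepsilon T$. For $\varphi\in\{b,\sigma,f_j\}$,
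$$\varphi(t,x,\nu,\alpha_t^{\varepsilon,\theta})=\varphi(t,x,\nu,\alpha_t)+\sum_iw_i(t)\big(\varphi(t,x,\nu,\beta^i_t)-\varphi(t,x,\nu,\alpha_t)\big).\tag{4.4}$$
The only exception is $f_j$ with $j\le l$ in case (c), where (4.4) holds with "$\le$". There we replace the running cost by the right side of (4.4) and prove equality for the modified cost.

By Theorem 3.1, the perturbed states are bounded in $\mathcal S^r$, so their laws lie in a fixed $\mathcal P^K$. For fixed $\varepsilon$ and $n$, the weights depend continuously on $\theta$ in measure. By Lemma 3.2 and dominated convergence, the states depend continuously on $\theta$ in $\mathcal S^2$. The asserted continuity of $J_j$ now follows from (4.4) and (A2).

*Step 2: the choice of $n$.* Define the oscillating part of the perturbation by
$$O=\Psi\Big(\sum_i(w_i-\varepsilon\theta_i)\delta_ib,\ \sum_i(w_i-\varepsilon\theta_i)\delta_i\sigma\Big).$$
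Fix $\varepsilon$ and let $n\to\infty$, along an arbitrary sequence of values of $\theta$. The function $w_i-\varepsilon\theta_i$ is bounded by $1$ and has mean zero on each cell. Therefore
$$\sup_t\Big|\int_0^t(w_i-\varepsilon\theta_i)\psi\,ds\Big|\to0$$
for continuous $\psi$, and by density for all $\psi\in L^1(0,T)$. In particular, the arguments of $\Psi$ above tend weakly to zero in $\mathcal H^2$. By dominated convergence and Lemma 4.1, the following quantities tend to zero:
$$
\begin{gathered}
\Big\|\int_0^T(w-\varepsilon)\kappa^2dt\Big\|_{p/2},\qquad\Big|\mathbb E\int_0^T(w_i-\varepsilon\theta_i)\delta_if_j\,dt\Big|,\\
\Big|\mathbb E\int_0^T\langle\nabla f_j,O\rangle\,dt\Big|,\qquad\sup_t|\mathbb E\langle\nabla\varphi_t,O_t\rangle|\quad(\varphi=g_j,h).
\end{gathered}\tag{4.5}
$$

In case (a) we need more. Put $m^i=(\Phi^{-1}\delta_i\sigma)(\Phi^{-1}\delta_i\sigma)^\dagger$, which is almost surely integrable in time. Put also
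$$\Gamma_t^\varphi=\sup_{x\in\mathcal C,\ \nu\in\mathcal P^K}(\rho_t+|x|)^{-2q}\,\big|\tilde{\mathbb E}\big(\varphi_\mu(t,x,\nu,\alpha_t)(\tilde X_t)\cdot\tilde O_t\big)\big|,$$
with $\rho_t$ replaced by $1$ when $\varphi=g_j,h$.

For fixed $(t,\omega)$, Assumption 2.4 shows that the map
$$(x,\nu)\mapsto(\rho_t+|x|)^{-2q}\varphi_\mu(t,x,\nu,\alpha_t)(\tilde X_t)\in L^2(\tilde\Omega)$$
is continuous, with norm at most $C(1+|x|)^{-q}$. As $\mathcal P^K$ is compact, its range is relatively compact. For $g_j$ and $h$ this remains true when $t$ varies too. By (4.3), $\Gamma^\varphi\to0$ pointwise, and uniformly in $t$ for $g_j$ and $h$. Moreover $\Gamma^\varphi\le C$. Hence the following quantities also tend to zero:
$$
\begin{gathered}
\|\Gamma^\varphi\|_{\mathcal H^6}\quad(\varphi=b,\sigma,f_j),\qquad\sup_t\Gamma_t^\varphi\quad(\varphi=g_j,h),\\
\mathbb E\Big(1\wedge\sup_t\Big|\int_0^t(\varepsilon^{-1}w_i-\theta_i)\,m^i\,ds\Big|\Big).
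\end{gathered}\tag{4.6}
$$

The sequence of values of $\theta$ was arbitrary, so all these convergences are uniform on $\Theta$. We choose $n=n(\varepsilon)$ so that the quantities (4.5), and in case (a) also (4.6), are at most $\varepsilon^2$ for every $\theta$. In case (c), $O$ and the quantities (4.5) vanish identically.

By compactness, it now suffices to prove the expansions along a sequence $\varepsilon\to0$ with $\theta=\theta^\varepsilon\to\theta^*$ and $t=t_\varepsilon\to t_*$. Denote the perturbed control, state and law by $\alpha^\varepsilon,X^\varepsilon,\mu^\varepsilon$, and put
$$\Delta=X^\varepsilon-X,\qquad U=\Delta-O,\qquad M=\sum_i\theta_i^*M^{\beta^i},\qquad Z=\sum_i\theta^*_iZ^{\beta^i}.$$

*Step 3: first estimates.* By (4.5) and the Cauchy–Schwarz inequality,
$$\Big\|\int_0^Tw\kappa^2dt\Big\|_{p/2}+\Big\|\int_0^Tw\kappa\,dt\Big\|_p\le C\varepsilon.\tag{4.7}$$
Lemma 3.2 therefore gives
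$$\|\Delta\|_{\mathcal S^6}\le C\sqrt\varepsilon\ \text{ in case (a)},\qquad\|\Delta\|_{\mathcal S^4}\le C\varepsilon\ \text{ in cases (b), (c)}.\tag{4.8}$$
Define the remainders $\mathcal E_1^\varphi$ and $\mathcal E_2^\varphi$ by
$$
\begin{aligned}
\varphi(t,X^\varepsilon,\mu^\varepsilon,\alpha)-\varphi(t,X,\mu,\alpha)&=\mathsf D\varphi[\Delta]+\mathcal E_2^\varphi,\\
\varphi(t,X^\varepsilon,\mu^\varepsilon,\alpha^\varepsilon)-\varphi(t,X^\varepsilon,\mu^\varepsilon,\alpha)&=\sum_iw_i\delta_i\varphi+\mathcal E_1^\varphi.
\end{aligned}\tag{4.9}
$$
The processes $\hat\kappa=(\rho+|X^\varepsilon|)^q$ are bounded in $\mathcal H^{r/q}$. By (4.4), (A1) and (A2),
$$|\mathcal E_1^\varphi|\le Cw\hat\kappa\,(|\Delta|+\|\Delta\|_2),\qquad|\mathcal E_2^\varphi|\le C\hat\kappa\,(|\Delta|+\|\Delta\|_2).$$
Both remainders thus lie in $\mathcal H^2$, and uniqueness in Lemma 4.1 gives
$$U=\Psi\Big(\varepsilon\sum_i\theta_i\delta_ib+\mathcal E^b_1+\mathcal E^b_2,\ \ \varepsilon\sum_i\theta_i\delta_i\sigma+\mathcal E_1^\sigma+\mathcal E_2^\sigma\Big).\tag{4.10}$$

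Since $\int w\hat\kappa^2\le C\int w\kappa^2+C\varepsilon\sup_t|X_t^\varepsilon|^{2q}$, estimate (4.7) yields
$$\|\mathcal E_1^\varphi\|_{\mathcal H^2}\le C\sqrt\varepsilon\,\|\Delta\|_{\mathcal S^4}.$$
In cases (b) and (c) this is $o(\varepsilon)$. In case (a) it is at most $C\varepsilon$, and $\mathcal E_1^\varphi$ vanishes outside a set of times of measure $\varepsilon T$. So in every case
$$\varepsilon^{-1}\mathcal E_1^\varphi\rightharpoonup0\quad\text{weakly in }\mathcal H^2.\tag{4.11}$$

*Step 4: the Taylor remainder.* We claim that
$$\big\|\mathcal E_2^\varphi-\tfrac12\mathsf D^2\varphi[\Delta\otimes\Delta]\big\|=o(\varepsilon).\tag{4.12}$$
For $\varphi=b,\sigma,f_j$ the norm is that of $\mathcal H^2$. For $h$ and $g_j$ it is the $L^2(\Omega)$ norm at time $t_\varepsilon$ and at time $T$, respectively. We first treat $b,\sigma,f_j$. We use repeatedly that a sequence which tends to zero in measure and is bounded in $L^{r/q}$ tends to zero in $L^p$.

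In cases (b) and (c), vary first $x$ and then the measure. This gives $|\mathcal E_2^\varphi|\le e\,(|\Delta|+\|\Delta\|_2)$, where
$$
\begin{aligned}
e&=\int_0^1|\varphi_x(X+s\Delta,\mu^\varepsilon)-\varphi_x(X,\mu)|\,ds\\
&\quad+\int_0^1\big\|\varphi_\mu(X,\mathcal L(X+s\Delta))(\tilde X+s\tilde\Delta)-\varphi_\mu(X,\mu)(\tilde X)\big\|_{L^2(\tilde\Omega)}\,ds.
\end{aligned}
$$
We have $e\le C\hat\kappa$, and $e\to0$ in measure by (A3). So $e\to0$ in $\mathcal H^4$, and (4.8) gives (4.12).

In case (a), apply Taylor's formula to $\varphi(X^\varepsilon,\mu)-\varphi(X,\mu)$. To $\varphi(X^\varepsilon,\mu^\varepsilon)-\varphi(X^\varepsilon,\mu)$ apply Lemma 4.2, followed by Taylor's formula in $y$. With $\nu^\tau=(1-\tau)\mu+\tau\mu^\varepsilon$, we obtain
$$\big|\mathcal E_2^\varphi-\tfrac12\mathsf D^2\varphi[\Delta\otimes\Delta]\big|\le\big|\tilde{\mathbb E}(B\cdot\tilde\Delta)\big|+e_1|\Delta|^2+\tilde{\mathbb E}\big(e_2|\tilde\Delta|^2\big),\tag{4.13}$$
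where
$$
\begin{aligned}
B&=\int_0^1\varphi_\mu(X^\varepsilon,\nu^\tau)(\tilde X)\,d\tau-\varphi_\mu(X,\mu)(\tilde X),\\
e_1&=\int_0^1|\varphi_{xx}(X+s\Delta,\mu)-\varphi_{xx}(X,\mu)|\,ds,\\
e_2&=\int_0^1\!\!\int_0^1|\varphi_{y\mu}(X^\varepsilon,\nu^\tau)(\tilde X+s\tilde\Delta)-\varphi_{y\mu}(X,\mu)(\tilde X)|\,ds\,d\tau.
\end{aligned}
$$
By Assumption 2.4, these three quantities tend to zero in $L^6(dt\otimes d\mathbb P\otimes d\tilde{\mathbb P})$. By (4.8) and Hölder's inequality, the last two terms of (4.13) are $o(\varepsilon)$ in $\mathcal H^2$.

For the first term, a direct bound would give only $o(\sqrt\varepsilon)$. Instead we split $\Delta=O+U$ and use the definition of $\Gamma^\varphi$:
$$\big|\tilde{\mathbb E}(B\cdot\tilde\Delta)\big|\le C\,\Gamma^\varphi\hat\kappa^2+\|B\|_{L^2(\tilde\Omega)}\|U\|_{\mathcal S^2}.$$
By (4.6), the right side has $\mathcal H^2$ norm at most $C\varepsilon^2+o(1)\|U\|_{\mathcal S^2}$.

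Now use this for $b$ and $\sigma$ in (4.10). Since $\mathcal E_1^\varphi$ and $\mathsf D^2\varphi[\Delta\otimes\Delta]$ have $\mathcal H^2$ norm at most $C\varepsilon$, we get $\|U\|_{\mathcal S^2}\le C\varepsilon+o(1)\|U\|_{\mathcal S^2}$. Thus, for small $\varepsilon$,
$$\|U\|_{\mathcal S^2}\le C\varepsilon,\tag{4.14}$$
and (4.12) follows.

For $h$ and $g_j$, the same pointwise inequalities hold at the times $t_\varepsilon$ and $T$, with $\hat\kappa$ replaced by $\sup_t(1+|X_t|+|X^\varepsilon_t|)^q$. This variable is bounded in $L^{r/q}(\Omega)$. Joint continuity in $t$ shows that $e$, or $B,e_1,e_2$, tend to zero in probability at these times. The same estimates, with (4.14) in case (a), give (4.12).

*Step 5: the quadratic term.* In case (a), we claim that for any sequence $t_\varepsilon\to t_*$,
$$\varepsilon^{-1}\Delta_{t_\varepsilon}\otimes\Delta_{t_\varepsilon}\rightharpoonup M_{t_*}\quad\text{weakly in }L^3(\Omega).\tag{4.15}$$
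Let $v=\sum_iw_i\delta_i\sigma$. By (4.9),
$$d\Delta=(b_x\Delta+u)\,dt+(\sigma_x\Delta+v+\bar v)\,dW,$$
where
$$u=\sum_iw_i\delta_ib+\tilde{\mathbb E}(b_\mu(\tilde X)\cdot\tilde\Delta)+\mathcal E_1^b+\mathcal E_2^b,\qquad\bar v=\tilde{\mathbb E}(\sigma_\mu(\tilde X)\cdot\tilde\Delta)+\mathcal E_1^\sigma+\mathcal E^\sigma_2.$$
Splitting $\Delta$ as before gives $|\tilde{\mathbb E}(\varphi_\mu(\tilde X)\cdot\tilde\Delta)|\le C\Gamma^\varphi\kappa^2+C\kappa\|U\|_{\mathcal S^2}$. Steps 3 and 4 then show that
$$\|\bar v\|_{\mathcal H^2}+\mathbb E\int_0^T\big(|u|+|\sigma_x||v+\bar v|\big)dt\le C\varepsilon.\tag{4.16}$$
By variation of constants,
$$\Phi_t^{-1}\Delta_t=\int_0^t\Phi^{-1}\Big(u-\sum_k\sigma_x^k(v^k+\bar v^k)\Big)ds+\int_0^t\Phi^{-1}(v+\bar v)\,dW.$$

The process $\Phi^{-1}$ need not be integrable, so we localize. Let $T_c$ be the first time at which $|\Phi|+|\Phi^{-1}|\ge c$, and let $\Omega_c$ be the event that this does not happen on $[0,T]$. Neither depends on $\varepsilon$, and $\mathbb P(\Omega_c)\to1$ as $c\to\infty$. For fixed $c$, the martingales
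$$Y_t=\varepsilon^{-1/2}\int_0^{t\wedge T_c}\Phi^{-1}v\,dW$$
are bounded in $\mathcal S^4$ by (4.7). By (4.16), the variable $\mathbf 1_{\Omega_c}\sup_t|\varepsilon^{-1/2}\Delta_t-\Phi_tY_t|$ tends to zero in $L^1$. It is bounded in $L^4$, so it also tends to zero in $L^2$. Consequently
$$\mathbf 1_{\Omega_c}\sup_t\big|\varepsilon^{-1}\Delta_t\otimes\Delta_t-\Phi_t(Y_t\otimes Y_t)\Phi_t^\dagger\big|\to0\quad\text{in }L^1.\tag{4.17}$$

The $w_i$ are indicators of disjoint sets, so Itô's formula gives
$$Y_t\otimes Y_t=\sum_i\int_0^{t\wedge T_c}\varepsilon^{-1}w_im^i\,ds+\int_0^t\zeta\,dW,\qquad|\zeta|\le C\varepsilon^{-1/2}|Y|\,w\kappa.$$
The first term is bounded in $\mathcal S^2$. By (4.6), on $\Omega_c$ it converges to $\Phi_t^{-1}M_t(\Phi_t^{-1})^\dagger$, uniformly in $t$, in probability and hence in $L^1$.

The process $\zeta$ is bounded in $\mathcal H^2$ by (4.7), and it vanishes where $w=0$. If $\xi=\mathbb E(\xi|\mathcal F_0)+\int_0^T\xi'\,dW$ is a bounded random variable, then
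$$\sup_t\Big|\mathbb E\Big(\xi\int_0^t\zeta\,dW\Big)\Big|\le\|w\xi'\|_{\mathcal H^2}\|\zeta\|_{\mathcal H^2}\to0.$$

Now let $\xi_0$ be a bounded random matrix vanishing outside $\Omega_c$. The matrices $\Phi_{t_\varepsilon}^\dagger\xi_0\Phi_{t_\varepsilon}$ converge in $L^2$ to the bounded matrix $\Phi_{t_*}^\dagger\xi_0\Phi_{t_*}$. Combining this with (4.17) and the last two paragraphs, we get
$$\mathbb E\langle\xi_0,\varepsilon^{-1}\Delta_{t_\varepsilon}\otimes\Delta_{t_\varepsilon}\rangle\to\mathbb E\langle\xi_0,M_{t_*}\rangle.$$
As $c$ varies, such $\xi_0$ are dense in $L^{3/2}$. The sequence in (4.15) is bounded in $L^3$ by (4.8), so the claim follows.

*Step 6: end of the proof.* In case (a), use (4.15) with constant $t_\varepsilon$, and dominated convergence in $t$. This gives $\varepsilon^{-1}\Delta\otimes\Delta\rightharpoonup M$ in $\mathcal H^3$. With (4.11) and (4.12), we obtain in all three cases
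$$\varepsilon^{-1}(\mathcal E_1^\varphi+\mathcal E_2^\varphi)\rightharpoonup\tfrac12\mathsf D^2\varphi[M]\quad\text{weakly in }\mathcal H^2,\qquad\varphi=b,\sigma,f_j.\tag{4.18}$$
By (4.10), $\varepsilon^{-1}U-Z$ is therefore the image under $\Psi$ of a weakly null sequence.

By (4.1), (4.9) and (4.12),
$$G(\alpha^\varepsilon)_{t_\varepsilon}-G(\alpha)_{t_\varepsilon}=\mathbb E\Big(\langle\nabla h,O\rangle+\langle\nabla h,U\rangle+\tfrac12\langle\nabla^2h,\Delta\otimes\Delta\rangle\Big)_{t_\varepsilon}+o(\varepsilon).$$
Divide by $\varepsilon$. The first term tends to zero by (4.5). The second tends to $\mathbb E\langle\nabla h,Z\rangle_{t_*}$ by (4.3). The third tends to $\frac12\mathbb E\langle\nabla^2h,M\rangle_{t_*}$ by (4.15). This is the required expansion of $G$, and the terminal costs are treated identically at time $T$.

The increment of the $j$-th running cost is
$$\mathbb E\int_0^T\Big(\sum_iw_i\delta_if_j+\langle\nabla f_j,O+U\rangle+\mathcal E_1^{f_j}+\mathcal E_2^{f_j}\Big)dt.$$
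By (4.5), Lemma 4.1 and (4.18), it equals $\varepsilon\sum_i\theta^*_i\,\mathbb E\int_0^T(\delta_if_j+\dot f_j^{\beta^i})\,dt+o(\varepsilon)$. ∎

### 4.3 The adjoint equations

Both $b_x$ and $\sigma_x$ may be unbounded, so we solve the adjoint equations through the flow $\Phi$. A representation of this kind for the second adjoint process is used in [8].

**Lemma 4.4.** *For any $\lambda$ and any finite $\eta\ge0$, equation* (2.2) *has a unique solution in $\mathcal S^2\times\mathcal H^2$. Under Assumption 2.4, equation* (2.3) *has a unique solution with $R\in\mathcal S^{3/2}$ and $\Upsilon$ progressive, $\int_0^T|\Upsilon|^2dt<\infty$ almost surely.*

*Proof. Step 1: the equation without interaction.* Let $\xi\in L^2$, and let $V$ be an adapted càdlàg process whose total variation is in $L^2$. Consider
$$dP=-\Big(b_x^\dagger P+\sum_k\sigma_x^{k\dagger}Q^k\Big)dt-dV+Q\,dW,\qquad P_T=\xi.$$
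By Itô's formula, this is equivalent to
$$d(\Phi^\dagger P)=-\Phi^\dagger dV+\sum_k\Phi^\dagger(Q^k+\sigma_x^{k\dagger}P)\,dW^k,\qquad P_T=\xi.$$
If $P\in\mathcal S^2$, the local martingale in this identity has an integrable supremum. Hence
$$P_t=\mathbb E\Big(\Phi_{T,t}^\dagger\xi+\int_{(t,T]}\Phi_{s,t}^\dagger\,dV_s\,\Big|\,\mathcal F_t\Big),$$
which proves uniqueness. Conversely, this formula and martingale representation define a solution with $\int_0^T|Q|^2<\infty$ almost surely.

Put $\Xi=|\xi|+\int_{(0,T]}|dV|$. By (4.2) and the conditional Hölder inequality, $|P_t|\le C\,\mathbb E(\Xi^{4/3}|\mathcal F_t)^{3/4}$. Doob's inequality then gives $\|P\|_{\mathcal S^2}\le C\|\Xi\|_2$. By (L2),
$$2\langle P,b_xP\rangle+2\langle\sigma_xP,Q\rangle\le\Lambda|P|^2+\tfrac12|Q|^2.$$
Itô's formula for $|P|^2$ and localization therefore give $\mathbb E\int_0^T|Q|^2\le C\,\mathbb E(\sup|P|^2+\Xi\sup|P|)$. Altogether,
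$$\|P\|_{\mathcal S^2}+\|Q\|_{\mathcal H^2}\le C\|\Xi\|_2.\tag{4.19}$$
The same estimate holds on any subinterval, with the same constant.

*Step 2: the first adjoint equation.* Equation (2.2) has the above form, with $\xi=\nabla g_T$ and
$$dV=\nabla f\,dt+\nabla h\,d\eta+\tilde{\mathbb E}\Big(\tilde b_\mu(X_t)^\dagger\tilde P_t+\sum_k\tilde\sigma_\mu^k(X_t)^\dagger\tilde Q^k_t\Big)dt.$$
By (A2), the last density has $L^2$ norm at most $\gamma(t)(\|P_t\|_2+\|Q_t\|_2)$, where $\gamma(t)=C\|\rho(X_t,\alpha_t)^q\|_2$ is square integrable. Freeze $(P,Q)$ in this term. By (4.19), the resulting map is a contraction on every interval on which $\int\gamma^2$ is small enough. Finitely many such intervals cover $[0,T]$.

*Step 3: the second adjoint equation.* Put $dV'=\nabla^2H\,dt+\nabla^2h\,d\eta$ and $\Xi'=|\nabla^2g_T|+\int_{(0,T]}|dV'|$. Since $P,Q\in\mathcal H^2$ and the second derivatives are in $L^6$, we have $\Xi'\in L^{3/2}$. Equation (2.3) is equivalent to $R_T=\nabla^2g_T$ and
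$$d(\Phi^\dagger R\Phi)=-\Phi^\dagger dV'\,\Phi+\sum_k\Phi^\dagger(\Upsilon^k+\sigma_x^{k\dagger}R+R\sigma_x^k)\Phi\,dW^k.$$
As in Step 1, any solution in $\mathcal S^{3/2}$ is given by
$$R_t=\mathbb E\Big(\Phi_{T,t}^\dagger\nabla^2g_T\,\Phi_{T,t}+\int_{(t,T]}\Phi_{s,t}^\dagger\,dV'_s\,\Phi_{s,t}\,\Big|\,\mathcal F_t\Big),\tag{4.20}$$
and this formula defines a solution. Let $p'=r/(r-2)$, which is less than $3/2$. By (4.2), $|R_t|\le C\,\mathbb E((\Xi')^{p'}|\mathcal F_t)^{1/p'}$, so $R\in\mathcal S^{3/2}$ by Doob's inequality. ∎

**Corollary 4.1.** *For all such $(\lambda,\eta)$ and every $\beta\in\mathbb A$,*
$$\sum_j\lambda_j\,dJ_j(\beta)+\int dG(\beta)\,d\eta=\mathbb E\int_0^T\big(\mathsf H_t(\beta_t)-\mathsf H_t(\alpha_t)\big)dt.$$

*Proof.* Let $Z=\Psi(u,v)$ and apply Itô's formula to $\langle P,Z\rangle$. The terms containing $b_x$ and $\sigma_x$ cancel pathwise in the drift. The remaining terms of finite variation, and $\sup|\langle P,Z\rangle|$, are integrable. Hence the local martingale is a martingale. The terms containing $b_\mu$ and $\sigma_\mu$ cancel in expectation by Fubini's theorem. We get
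$$\mathbb E\Big(\langle\nabla g_T,Z_T\rangle+\int_0^T\langle\nabla f,Z\rangle\,dt+\int\langle\nabla h,Z\rangle\,d\eta\Big)=\mathbb E\int_0^T\big(\langle P,u\rangle+\langle Q,v\rangle\big)dt.$$
Take $Z=Z^\beta$. An atom of $\eta$ at $0$ contributes nothing, since $Z_0^\beta$ and $M_0^\beta$ vanish. By (4.1), the left side of the corollary equals
$$\mathbb E\int_0^T\big(\langle P,\delta^\beta b\rangle+\langle Q,\delta^\beta\sigma\rangle+\delta^\beta f\big)dt+\tfrac12\,\mathbb E\Big(\langle\nabla^2g_T,M_T^\beta\rangle+\int_{(0,T]}\langle dV',M^\beta\rangle\Big).$$
In case (a), insert the definition of $M^\beta$ and exchange the integrals. This is allowed by (4.2), as $\Xi'\in L^{3/2}$ and $\delta^\beta\sigma\in\mathcal H^6$. By (4.20), the second term becomes $\frac12\mathbb E\int_0^T\langle\delta^\beta\sigma,R\,\delta^\beta\sigma\rangle\,dt$. In the other cases it is zero. ∎

### 4.4 Maximum principle

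The passage from Lemma 4.3 to multipliers follows the classical argument based on Brouwer's theorem (see [9]).

*Proof of Theorem 2.1.* Let $\mathbb B=\mathbb R^{l+1}\times C([0,T])$, ordered componentwise and pointwise. Strict inequalities are meant in every component and at every time. Put
$$y^0=\big(0,J_1(\alpha),\dots,J_l(\alpha),G(\alpha)\big)\le0.$$
Let $\mathcal D\subset\mathbb B\times\mathbb R^{l'-l}$ be the convex hull of the points
$$\Big(\big((dJ_j(\beta))_{j\le l},\,dG(\beta)\big),\ (dJ_j(\beta))_{j>l}\Big),\qquad\beta\in\mathbb A.$$
We write its elements as $D=(D',D'')$. Taking $\beta=\alpha$ shows that $0\in\mathcal D$. By Corollary 4.1, it suffices to find a nonzero $(\lambda,\eta)$ with the required signs which satisfies (2.4) and, viewed as a linear functional, is nonnegative on $\mathcal D$.

Suppose first that $0$ is not an interior point of the convex set $\{D'':D\in\mathcal D\}$. A supporting hyperplane at $0$ provides $(\lambda_j)_{j>l}\ne0$, and we set the other multipliers to zero.

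Suppose now that $0$ is an interior point. This includes the case $l'=l$. Then there are $c>0$ and points $D_k^\pm\in\mathcal D$ with $(D^\pm_k)''=\pm c\,\mathsf e_k$, where $(\mathsf e_k)$ is the standard basis of $\mathbb R^{l'-l}$. We claim that
$$\text{no }D\in\mathcal D\text{ satisfies both }D''=0\text{ and }y^0+D'<0.\tag{4.21}$$

Assume that such a $D$ exists. Replace $D_k^\pm$ by $(1-s)D+sD_k^\pm$ and $c$ by $sc$, with $s>0$ small. Then, for some $\gamma>0$, we have $y^0+D'\le-\gamma$ and $y^0+(D_k^\pm)'\le-\gamma$. For $z$ in the ball $\mathcal B=\{|z|_1\le c\}$, set
$$D(z)=\Big(1-\frac{|z|_1}c\Big)D+\sum_k\Big(\frac{z_k^+}cD_k^++\frac{z_k^-}cD_k^-\Big).$$
Then $D(z)''=z$ and $y^0+D(z)'\le-\gamma$. Only finitely many controls $\beta^1,\dots,\beta^N$ are involved in these points, and $D(z)$ corresponds to weights $\theta(z)\in\Theta$ that are continuous in $z$.

By Lemma 4.3, for small $\varepsilon$ the map
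$$z\mapsto z-\varepsilon^{-1}\big(J_j(\alpha^{\varepsilon,\theta(z)})\big)_{j>l}$$
is continuous and sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point $z$. The control $\alpha'=\alpha^{\varepsilon,\theta(z)}$ then satisfies the equality constraints. Moreover, for small $\varepsilon$,
$$\big(J_0(\alpha')-J_0(\alpha),J_1(\alpha'),\dots,J_l(\alpha'),G(\alpha')\big)\le(1-\varepsilon)y^0+\varepsilon\big(y^0+D(z)'\big)+o(\varepsilon)<0.$$
So $\alpha'$ is feasible and strictly better than $\alpha$. This contradiction proves (4.21).

Consider the convex set
$$\mathcal U=\{(y^0+D'+y,\ D''):D\in\mathcal D,\ y\in\mathbb B,\ y>0\}.$$
By (4.21), it does not contain $0$. It has nonempty interior: using convex combinations of $0$ and the $D_k^\pm$, we see that it contains $\{y>C\}\times\{|z|_1\le c\}$ for large $C$. The Hahn–Banach and Riesz theorems give a nonzero functional $(\lambda,\eta)$ that is nonnegative on $\mathcal U$.

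Letting $y$ grow shows that $\lambda_0,\dots,\lambda_l\ge0$ and $\eta\ge0$. Taking $D=0$ and $y\to0$ shows that the functional is nonnegative at $y^0\le0$. It therefore vanishes at $y^0$, which is (2.4). Letting $y\to0$ for general $D$ now shows that it is nonnegative on $\mathcal D$. This proves (2.5).

For the pointwise statements, take $\beta=a$ on an arbitrary set of $\mathcal G$ and $\beta=\alpha$ elsewhere. Under continuity in $a$, apply this to a countable dense subset of $A$ and pass to the limit, using dominated convergence for the expectations. ∎

*Proof of Corollary 2.1.* Apply the theorem with $f_1=|a|^r-K_*/T$, $g_1=0$ and $h\equiv-1$. Then $\eta=0$, and $f_1$ does not enter the adjoint equations. Suppose that $\lambda_0=0$. Then $\lambda_1>0$, and $P,Q,R$ vanish. By (2.4) and (2.5), every $\beta\in\mathbb A$ satisfies $\int_0^T|\beta|^r\ge\int_0^T|\alpha|^r=K_*$. This contradicts $K_*>T\inf_A|a|^r$. So $\lambda_0>0$, and we normalize it to $1$. ∎

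## 5. Examples

### 5.1 On–off stimulation of a FitzHugh–Nagumo network

Consider (1.1) with deterministic controls in $\{0,1\}$ and $X_0\in L^r$ for some $r>12$. We minimize
$$\int_0^T\big((\mathbb Ev_t-\bar v_t)^+\big)^2dt\quad\text{subject to}\quad\int_0^T\alpha_t\,dt\le K_*,\qquad\sup_t\mathbb E(v_t-v_{rest})^2\le V_{max}^2.$$
By Examples 2.1 and 2.3, case (a) of Theorem 2.1 applies to any optimal control. Define
$$s_t=\lambda_1+\mathbb E\big((v_t-V_{op})(\sigma_{op}Q_t^{14}-P_t^1)\big),\qquad c_t=\tfrac12\sigma_{op}^2\,\mathbb E\big(R_t^{11}(v_t-V_{op})^2\big).$$
Then
$$\mathbb E\big(\mathsf H_t(a)-\mathsf H_t(\alpha_t)\big)=(a-\alpha_t)s_t+(a-\alpha_t)^2c_t.$$
Hence, for almost every $t$, the stimulus is on if $s_t<-c_t$ and off if $s_t>c_t$.

### 5.2 Two comparisons with the convex principle

Both problems below satisfy the hypotheses of [11]. We take $d=1$, $\mathcal C=\mathbb R$, $X_0=0$, $f_0=0$ and $r>6$.

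*The second adjoint process gives more information.* Let $A=[-1,1]$, $K_*>T$, $dX=\alpha\,dW$ and $g_0=-x^2$. For $\alpha\equiv0$ we have $P=Q=0$. So $H$ vanishes identically, and this control satisfies the condition of [11]. However $R\equiv-2$, so $\mathsf H_t(a)-\mathsf H_t(0)=-a^2$. Case (a) of Corollary 2.1 shows that $\alpha\equiv0$ is not optimal.

*The budget multiplier is needed.* Let $A=\mathbb R$, $dX=\alpha\,dt$ and $g_0=x$. By Hölder's inequality, the optimal control is $\alpha\equiv-(K_*/T)^{1/r}$. Here $P\equiv1$ and $H=a$, which has no minimum on $A$. In agreement with Corollary 2.1, the optimal control minimizes $a+\lambda_1|a|^r$ with $\lambda_1=r^{-1}(T/K_*)^{(r-1)/r}$.
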